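\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\m}{\mathrm{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title[The gluing theorem for lower Ricci bounds]{A short proof of the gluing theorem for lower Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ketterer showed that a space glued from two weighted Riemannian manifolds with Bakry-Emery $N$-Ricci curvature at least $K$ satisfies $CD(K,N)$ exactly when the remaining boundary is convex and, along the seam, the second fundamental forms and the weighted mean curvatures have non-negative sums. We give a short proof of this theorem and of the accompanying approximation theorems. Near the seam we write the metric and the weight as $a+|t|v$ with $a,v$ smooth, and we replace $|t|$ by a smooth convex function. This smooths the space in one step, for every real $N$, and only the second normal derivatives in the Ricci tensor have to be known. For the converse we apply the definition of $CD(K,N)$ to the gradient flow of a local solution of the eikonal equation.
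\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Main Results}

By a theorem of Petrunin \cite{Pet}, a lower curvature bound in the sense of Alexandrov survives gluing along isometric boundaries. For Riemannian manifolds the two boundaries need not be convex. What matters is the sign of the sum of their second fundamental forms. This was shown by Perelman \cite{Per} for positive Ricci curvature and by Kosovski\u{\i} \cite{Kos} for sectional curvature, where the condition is also necessary. Further curvature conditions are treated in \cite{Sch,RW,Fre}, and synthetic Ricci bounds on Alexandrov spaces in \cite{KKS}. Ketterer \cite{Ket} found the necessary and sufficient condition for the curvature-dimension condition on glued weighted manifolds. The purpose of this article is to give a simpler proof of his results.

For $i=0,1$ let $(M_i,g_i)$ be a complete, connected Riemannian $n$-manifold with boundary. Let $Y_i\neq\emptyset$ be a compact union of boundary components, and let $\mathcal I:Y_0\to Y_1$ be an isometry. Let $\Phi_i\in C^\infty(M_i)$ be positive on $Y_i$ and in the interior of $M_i$, with $\Phi_0=\Phi_1\circ\mathcal I$ on $Y_0$. The glued manifold $M=M_0\cup_{\mathcal I}M_1$ carries a continuous metric $g$, a continuous weight $\Phi$, the length distance $d_g$ and the measure $\m=\Phi\vol_g$. We call $Y:=Y_0\simeq Y_1$ the seam.

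Let $\nu_i$ be the inner unit normal of $\partial M_i$ and $\Pi_i$ its second fundamental form, with the sign for which a Euclidean ball has $\Pi_i>0$. The weighted mean curvature is $H^{\Phi_i}=\tr\Pi_i-\langle\nu_i,\nabla\log\Phi_i\rangle$. The gluing condition is
\begin{equation}\label{G}
\Pi:=\Pi_0+\Pi_1\geq0\quad\text{and}\quad H:=H^{\Phi_0}+H^{\Phi_1}\geq0\quad\text{on }Y.
\end{equation}
Throughout, $K\in\R$ and $N\in[1,\infty)$. The numbering of the next five statements is that of \cite{Ket}.

\begin{theorem}\label{th:collapse}
Suppose that $\ric^{\Phi_i,N}_{g_i}\geq K$ and $\Phi_i>0$ for $i=0,1$, and that \eqref{G} holds. Then $(M,d_g,\m)$ is a measured Gromov-Hausdorff limit of $\lceil N\rceil$-dimensional Riemannian manifolds with boundary whose Ricci curvature is at least $K-\eps_j$, where $\eps_j\downarrow0$.
\end{theorem}

The approximating manifolds carry constant multiples of their volume measures. If $M$ is not compact, the convergence is pointed.

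\begin{theorem}\label{th:smooth}
Suppose that $\ric^{\Phi_i,N}_{g_i}\geq K$ for $i=0,1$ and that \eqref{G} holds. For every $\eps>0$ there are a smooth metric $g^\eps$ and a smooth weight $\Phi^\eps$ on $M$, equal to $g$ and $\Phi$ outside the $\eps$-neighbourhood of $Y$, such that
\[
\ric^{\Phi^\eps,N}_{g^\eps}\geq K-\eps,\qquad e^{-\eps}g\leq g^\eps\leq e^{\eps}g,\qquad e^{-\eps}\Phi\leq\Phi^\eps\leq e^{\eps}\Phi .
\]
\end{theorem}

\begin{corollary}\label{cor:cd}
If moreover $\Pi_i\geq0$ on $\partial M_i\setminus Y_i$ for $i=0,1$, then $(M,d_g,\m)$ is a $CD(K,N)$ space.
\end{corollary}

\begin{theorem}\label{th:nec}
If $(M,d_g,\m)$ is a $CD(K,N)$ space, then \eqref{G} holds and $\Pi_i\geq0$ on $\partial M_i\setminus Y_i$ for $i=0,1$.
\end{theorem}

For $\Phi\equiv1$ one has $H=\tr\Pi$, which gives the following special case.

\begin{corollary}
Suppose that $\ric_{g_i}\geq K$ and $Y_i=\partial M_i$ for $i=0,1$. Then $(M,d_g,\vol_g)$ is a $CD(K,n)$ space precisely when $\Pi_0+\Pi_1\geq0$.
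\end{corollary}

\begin{remark}
In \cite{Ket} the sectional curvature and $|\nabla\Phi_i|$ are assumed to be bounded, and Theorem \ref{th:smooth} is stated with $\lceil N\rceil$ in place of $N$. We do not need these restrictions. Positivity of $\Phi_i$ in the interior is used in \cite{Ket} as well, where it is presented as a consequence of the curvature bound. We state it as a hypothesis because of the example $\Phi(x)=x^2$ on $[-1,1]$, which has $\ric^{\Phi,3}=0$ for $x\neq0$ and is not $CD(0,3)$. It plays no role in Theorem \ref{th:smooth}.
\end{remark}

The proof in \cite{Ket} passes to warped products, applies the construction of Kosovski\u{\i} and Schlichting there, and returns to the base by an optimal transport argument. Corollary \ref{cor:cd} for non-integer $N$ and Theorem \ref{th:nec} then rely on $1D$ localisation \cite{CMo,CMi}. Reiser and Tripaldi \cite{RT} independently proved the smoothing theorem, for positive Bakry-Emery curvature and real $N$. They follow Perelman's scheme, in which a cubic interpolation gives a $C^1$ metric that has to be smoothed again; see also \cite{BWW,RW}. For unweighted metrics, Frerichs \cite{Fre} uses a two-stage deformation based on the local flexibility lemma. Convolution in the normal variable is used by Miao \cite{Mia} for scalar curvature and in \cite{CDNZ} for sectional curvature. Another route to the characterisation of $CD(K,N)$ would be the general equivalence of distributional and synthetic Ricci bounds of Mondino and Ryborz \cite{MR}, which we do not use.

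Our smoothing is the single formula \eqref{formula}. It needs no intermediate $C^1$ metric and no mollification of the metric, and the lower order terms of the curvature are never computed. Its ingredients are known. That a large second normal derivative has the favourable sign is Perelman's observation. Dividing the difference of two metrics by a defining function of the boundary appears in \cite{BMN}. Smoothing $|t|$ is the usual way to regularise a maximum of convex functions, see \cite{Aza}. The perturbation that makes \eqref{G} strict is as in \cite{Sch} and \cite[Proposition 1.2.11]{Bur}, and the collapse of spheres in Theorem \ref{th:collapse} is due to Lott \cite{Lot}.

For Theorem \ref{th:nec} we keep Ketterer's idea of examining the volume density along geodesics that cross the seam. We take these geodesics to be the gradient lines of an eikonal function. The relevant optimal transport is then explicit, so no localisation theorem is required.

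Section \ref{sec:prel} fixes notation and states the two classical facts about $CD(K,N)$ that we use. Section \ref{sec:glued} contains the smoothing lemma. Theorems \ref{th:collapse} and \ref{th:smooth} are deduced in Section \ref{sec:approx}, and Corollary \ref{cor:cd} in Section \ref{sec:cd}. Section \ref{sec:nec} proves Theorem \ref{th:nec} and does not depend on the smoothing.

\section{Preliminaries}\label{sec:prel}

\subsection{The Bakry-Emery tensor}
Let $w=\log\Phi$. For $N>n$ the Bakry-Emery tensor is defined on $\{\Phi>0\}$ by
\[
\ric_g^{\Phi,N}=\ric_g-(N-n)\frac{\nabla^2\Phi^{\frac1{N-n}}}{\Phi^{\frac1{N-n}}}
=\ric_g-\nabla^2w-\frac{dw\otimes dw}{N-n}.
\]
It is non-decreasing in $N$. The inequality $\ric_g^{\Phi,n}\geq K$ means that $\Phi$ is constant and $\ric_g\geq Kg$; for $N=n$ we omit the term containing $dw\otimes dw$. For $N<n$ no lower bound holds, by convention.

In local coordinates,
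\[
\ric_{ij}=\tfrac12g^{kl}\big(\partial_i\partial_kg_{jl}+\partial_j\partial_kg_{il}-\partial_k\partial_lg_{ij}-\partial_i\partial_jg_{kl}\big)+\cdots,
\]
where the dots involve only $g$ and its first derivatives. Let $t$ be a coordinate such that $\partial_t$ is orthogonal to the other coordinate fields. Suppose that at some point $\partial_t^2g$ is changed by a form $k$ with $k(\partial_t,\cdot)=0$, while the rest of the $2$-jet of $g$ is kept. Then the Ricci tensor at that point changes by
\begin{equation}\label{symbol}
-\tfrac12|dt|^2\,k-\tfrac12(\tr_gk)\,dt^2 .
\end{equation}

\subsection{The curvature-dimension condition}
Let $(X,d,\m)$ be a proper geodesic metric measure space. For a probability measure $\mu$ with absolutely continuous part $\rho\,\m$ put $S_N(\mu)=-\int_{\{\rho>0\}}\rho^{1-1/N}d\m$. The distortion coefficients are
\[
\tau^{(s)}_{K,N}(\theta)=s^{\frac1N}\left(\frac{\sin_{K/(N-1)}(s\theta)}{\sin_{K/(N-1)}(\theta)}\right)^{1-\frac1N},
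\]
where $\sin_\kappa$ solves $f''+\kappa f=0$, $f(0)=0$, $f'(0)=1$. As usual, the value is $\infty$ if $K\theta^2>0$ and $K\theta^2\geq(N-1)\pi^2$. In the remaining cases with $\theta=0$ or $N=1$ it is $s$. Note that $\tau^{(1/2)}_{K,N}>0$, and that $\tau^{(1/2)}_{K,N}(\theta)\geq\frac12-C\theta^2$ for small $\theta$.

\begin{definition}[\cite{Stu,LV}]
The space is $CD(K,N)$ if any two probability measures $\mu_0=\rho_0\m$, $\mu_1=\rho_1\m$ of bounded support admit a $W_2$-geodesic $(\mu_s)_{s\in[0,1]}$ and an optimal coupling $\pi$ such that, with $\theta=d(x,x')$,
\begin{equation}\label{CD}
S_N(\mu_s)\leq-\int\Big(\tau_{K,N}^{(1-s)}(\theta)\rho_0(x)^{-\frac1N}+\tau_{K,N}^{(s)}(\theta)\rho_1(x')^{-\frac1N}\Big)d\pi(x,x').
\end{equation}
\end{definition}

For any $W_2$-geodesic, $\mu_{1/2}$ is the law of the midpoint of a random shortest path whose endpoints are optimally coupled \cite[Chapter 7]{Vil}.

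\begin{theorem}[\cite{CMS,Stu,Han}]\label{th:classical}
Let $(M,g)$ be a smooth, complete, connected Riemannian manifold whose boundary is empty or has non-negative second fundamental form. Let $\Phi$ be smooth, and positive in the interior. If $\ric_g^{\Phi,N}\geq K$, then $(M,d_g,\Phi\vol_g)$ is $CD(K,N)$.
\end{theorem}

Zeros of $\Phi$ on $\partial M$ are harmless here. The interior is geodesically convex \cite{BCGS}, and the proof of \cite[Theorem 1.7]{Stu} uses the metric and the weight only along shortest paths between interior points.

\begin{theorem}[{\cite{Stu,LV}, \cite[Chapter 29]{Vil}}]\label{th:stable}
If $K_j\to K$, then a proper pointed measured Gromov-Hausdorff limit of $CD(K_j,N)$ spaces is $CD(K,N)$.
\end{theorem}

\section{Glued spaces}\label{sec:glued}

\subsection{The collar}
The normal exponential maps of $Y_0$ and $Y_1$ identify a neighbourhood of the seam with $Y\times[-\delta,\delta]$, where $M_0$ corresponds to $t\leq0$ and $M_1$ to $t\geq0$. This defines the smooth structure of $M$. For small $\delta$ we have on this collar
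\[
g=dt^2+h_t,\qquad\Phi=e^w,
\]
and the pair $u=(h,w)$ is continuous, and smooth on each closed half. A dot denotes $\partial_t$, and $[f]=f|_{t=0+}-f|_{t=0-}$ denotes the jump across $Y$. Since $\nu_1=\partial_t=-\nu_0$,
\begin{equation}\label{jumps}
\Pi=-\tfrac12[\dot h],\qquad H=-\big[\tfrac12\tr_h\dot h+\dot w\big].
\end{equation}
Thus \eqref{G} says that the following form on $TM|_Y=TY\oplus\R\partial_t$ is non-negative:
\[
\cB:=\Pi+H\,dt^2 .
\]

Fix $\kappa\in\R$. For a smooth pair $u=(h,w)$ let $P(u)=\ric_g^{\Phi,N}-\kappa g$, where $g=dt^2+h_t$ and $\Phi=e^w$. By \eqref{symbol},
\begin{equation}\label{structure}
P(u)=A_h(\ddot u)+Q(u),\qquad A_h(k,c):=-\tfrac12k-\big(\tfrac12\tr_hk+c\big)dt^2 .
\end{equation}
Here $Q(u)$ is, in coordinates, a smooth function of the derivatives of $u$ of order at most two other than $\ddot u$. Nothing else about $Q$ will be used. Comparing with \eqref{jumps} we see that
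\begin{equation}\label{BA}
\cB=A_h([\dot u]).
\end{equation}

\subsection{Smoothing the seam}
Extend the restrictions of $u$ to $\{\pm t\geq0\}$ to smooth pairs $u_\pm$ on the collar. (If $w$ is constant, extend it as a constant.) They agree on $Y$, so $u_+-u_-=2tv$ with $v$ smooth. With $a=\frac12(u_++u_-)$ we get
\[
u_\pm=a\pm tv,\qquad u=a+|t|\,v,\qquad[\dot u]=2v|_Y .
\]
Fix a smooth function $\phi:\R\to\R$ with $\phi(s)=|s|$ for $|s|\geq1$ and $\phi''>0$ on $(-1,1)$. For example, convolve $|s|$ with an even bump function of integral one that is positive exactly on $(-1,1)$. Define
\begin{equation}\label{formula}
u_r=a+r\,\phi(t/r)\,v .
\end{equation}
The pair $u_r$ is smooth, it equals $u$ for $|t|\geq r$, and $u_r-u=O(r)$. In particular it defines a metric and a weight for small $r>0$.

\begin{lemma}\label{lem:smooth}
If $\cB>0$, and $P(u)>0$ on both closed halves of the collar, then $P(u_r)>0$ for all small $r>0$.
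\end{lemma}

\begin{proof}
For $\sigma\in[-1,1]$ let $R_\sigma$ be the value of $P(a+\sigma tv)$ along $Y$. It is continuous on $[-1,1]\times Y$, and $R_{\pm1}>0$ by assumption.

Only the points $(y,rs)$ with $|s|\leq1$ need attention. Fix such a point and put $\sigma=\phi'(s)$. Then
\[
u_r=(a+\sigma tv)+\lambda(t)\,v,\qquad\lambda(t)=r\phi(t/r)-\sigma t,
\]
and at $t=rs$ we have $\lambda=O(r)$, $\lambda'=0$ and $\lambda''=\phi''(s)/r$. Apart from the summand $\lambda''v$ in $\ddot u_r$, the derivatives of order at most two of $u_r$ at $(y,rs)$ therefore differ by $O(r)$ from those of $a+\sigma tv$ at $(y,0)$. Now \eqref{structure} and \eqref{BA} give
\begin{equation}\label{key}
P(u_r)(y,rs)=\frac{\phi''(s)}{2r}\big(\cB(y)+O(r)\big)+R_{\phi'(s)}(y)+O(r),
\end{equation}
uniformly in $y\in Y$ and $|s|\leq1$.

Since $\phi'(\pm1)=\pm1$, there is $s_0<1$, independent of $r$, such that $R_{\phi'(s)}$ is uniformly positive definite for $s_0\leq|s|\leq1$. For small $r$ the first term in \eqref{key} is non-negative, so $P(u_r)>0$ for these $s$. For $|s|\leq s_0$ the function $\phi''$ has a positive lower bound. There the first term is at least a positive multiple of $r^{-1}g$, while the other terms are bounded.
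\end{proof}

\section{Proof of Theorems \ref{th:collapse} and \ref{th:smooth}}\label{sec:approx}

\begin{proof}[Proof of Theorem \ref{th:smooth}]
If $N=n=1$, then $g=dt^2$ and $\Phi$ is constant, so there is nothing to smooth. Otherwise put $c=1$ if $N>n$, and $c=0$ if $N=n$. Take $\delta<\eps$, and let $\chi(t)$ be a cutoff function that is supported in $(-\delta,\delta)$ and equals $1$ near $0$. Let $g_Y$ be the metric of $Y$. For $\eta>0$ replace $u$ by
\[
\tilde u=u-\eta\,|t|\,\chi(t)\,(g_Y,c).
\]
By \eqref{jumps}, this changes $\cB\geq0$ into
\[
\cB+\eta\big(g_Y+(n-1+2c)\,dt^2\big)>0 .
\]
On each closed half of the collar, $\tilde u\to u$ in $C^2$ as $\eta\to0$. Hence for small $\eta$ the pair $\tilde u$ satisfies the hypotheses of Lemma \ref{lem:smooth} with $\kappa=K-\eps$. Taking first $\eta$ and then $r$ small, the pair $\tilde u_r$, extended by $(g,\Phi)$ outside the collar, has all the required properties. If $N=n$, the weight has not been changed.
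\end{proof}

The bounds in Theorem \ref{th:smooth} imply that, as $\eps\to0$,
\begin{equation}\label{conv}
(M,d_{g^\eps},\Phi^\eps\vol_{g^\eps})\longrightarrow(M,d_g,\m)
\end{equation}
in the pointed measured Gromov-Hausdorff sense, and without base points if $M$ is compact.

\begin{proof}[Proof of Theorem \ref{th:collapse}]
Let $q=\lceil N\rceil-n\geq0$. If $q=0$, then $\Phi$ is constant and \eqref{conv} is the assertion. Let $q\geq1$. By \eqref{conv}, monotonicity in $N$ and a diagonal argument, we may assume that $g$ and $\Phi>0$ are smooth and that $\ric_g^{\Phi,n+q}\geq K$. We may also assume that $M$ is compact. Indeed, every ball of radius $2R$ lies in a compact connected $n$-dimensional submanifold with smooth boundary, and the intrinsic distance of this submanifold equals $d_g$ on the concentric ball of radius $R$.

\smallskip\noindent
{\bf 1.} Let $q\geq2$. Following \cite{Lot}, put $f=\Phi^{1/q}$ and equip $M\times\mathbb S^q$ with the metric $g+r^2f^2g_{\mathbb S^q}$. By the warped product formulas \cite[Corollary 7.43]{ONe}, its Ricci tensor has no mixed terms and equals $\ric_g^{\Phi,n+q}$ on horizontal vectors. On vertical unit vectors it equals
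\begin{equation}\label{vertical}
(q-1)\frac{r^{-2}-|\nabla f|^2}{f^2}-\frac{\Delta f}{f}.
\end{equation}
So the Ricci curvature is at least $K$ for small $r$. The projection to $M$ is a Riemannian submersion with fibres of diameter $O(r)$, and it maps the volume to a constant multiple of $\Phi\vol_g$. Let $r\to0$.

\smallskip\noindent
{\bf 2.} Let $q=1$. Near $\{s=0\}$ in $M\times\R$ consider
\[
G_\Lambda=(1-\Lambda s^2)\,g+\Phi^2ds^2 .
\]
By \eqref{symbol}, along $\{s=0\}$ we have $\ric_{G_\Lambda}=\ric_{G_0}+\Lambda(\Phi^{-2}g+n\,ds^2)$. Fix $\Lambda$ so large that $\ric_{G_\Lambda}>K$ along $\{s=0\}$, and hence on $\{|s|\leq r\}$ for small $r$. Choose a smooth function $\beta_r:M\to[0,1]$ that equals $1$ outside the $r$-neighbourhood of $\partial M$ and vanishes exactly on $\partial M$, with $d\beta_r\neq0$ there. Then
\[
W_r=\{(x,s):s^2\leq r^2\beta_r(x)\}
\]
is a compact manifold with smooth boundary. It contains the copy $M\times\{0\}$ of $(M,g)$. The projection $W_r\to M$ is $(1+O(r^2))$-Lipschitz and its fibres are intervals of length $O(r)$, so it is an $O(r)$-Gromov-Hausdorff approximation. It maps $(2r)^{-1}\vol_{G_\Lambda}$ to $(1+O(r^2))\sqrt{\beta_r}\,\Phi\vol_g$, which converges to $\Phi\vol_g$.
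\end{proof}

\begin{remark}
For $q=1$ a warped product with a circle does not work in general: \eqref{vertical} becomes $-\Delta\Phi/\Phi$, which is non-positive at an interior minimum of $\Phi$. Step 2 relies instead on the fact that Theorem \ref{th:collapse}, here as in \cite{Ket}, allows the approximating manifolds to have boundary. That step does not use the curvature of $M$, and it says nothing about approximation by closed manifolds. If $M$ is closed and $q\neq1$, our approximating manifolds are closed.
\end{remark}

\section{Proof of Corollary \ref{cor:cd}}\label{sec:cd}

For small $\eps$ the metric $g^\eps$ is complete and agrees with $g$ near $\partial M$, so the boundary has non-negative second fundamental form. By Theorems \ref{th:smooth} and \ref{th:classical}, the space $(M,d_{g^\eps},\Phi^\eps\vol_{g^\eps})$ is $CD(K-\eps,N)$. Now apply Theorem \ref{th:stable} to \eqref{conv}.\qed

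\section{Proof of Theorem \ref{th:nec}}\label{sec:nec}

\subsection{The seam}
Fix $p\in Y$ and a unit vector $e=\xi+b\,\partial_t$ with $\xi\in T_pY$ and $b>0$. We show that $\cB(e,e)\geq0$. Since $\cB$ is a quadratic form, this implies $\cB\geq0$, which is \eqref{G}. Below, $d_Y$ denotes the differential along the slices $Y\times\{t\}$.

\smallskip\noindent
{\bf 1.} Choose a smooth function on $Y$ with gradient $\xi$ at $p$. Use it as initial value on $\{t=0\}$ for the equation
\begin{equation}\label{eikonal}
\dot\psi^2+|d_Y\psi|_h^2=1,\qquad\dot\psi>0 .
\end{equation}
Since $b>0$, the problem is non-characteristic at $p$. The method of characteristics \cite[Section 3.2]{Eva} gives a smooth solution near $p$ on each closed half of the collar. By \eqref{eikonal} the two solutions have the same first derivatives along $Y$. Together they form a $C^1$ function $\psi$ near $p$ whose gradient is a Lipschitz unit vector field transverse to $Y$, with $\nabla\psi(p)=e$.

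Let $F_s$ be the flow of $\nabla\psi$. The map $T(y,s)=F_s(y)$ is a $C^1$ diffeomorphism near $(p,0)\in Y\times\R$, and it is smooth on $\{\pm s\geq0\}$. In these coordinates $\m=J(y,s)\,d\!\vol_Y ds$, where $J$ is positive and continuous. On each side, Liouville's formula gives $\partial_s\log J=(L\psi)\circ T$, where
\[
L\psi=\Delta\psi+\langle\nabla w,\nabla\psi\rangle
=\ddot\psi+\big(\tfrac12\tr_h\dot h+\dot w\big)\dot\psi+\Delta_h\psi+\langle d_Yw,d_Y\psi\rangle_h .
\]
The last two terms do not jump across $Y$, and neither does $d_Y\dot\psi$. Differentiating \eqref{eikonal} in $t$ and taking jumps at $p$ yields $2b\,[\ddot\psi]=[\dot h](\xi,\xi)$. Hence by \eqref{jumps}
\begin{equation}\label{kink}
[\partial_s\log J](p)=-\frac{\Pi(\xi,\xi)}{b}-bH=-\frac{\cB(e,e)}{b}.
\end{equation}

\smallskip\noindent
{\bf 2.} Let $r>0$ be small and let $U$ be a small neighbourhood of $(p,0)$ in $Y\times\R$. Let $\lambda_s$ be the image of the normalised product measure on $U$ under $(y,\sigma)\mapsto T(y,\sigma+s)$. We claim that $\lambda_0$ is the only $W_2$-midpoint of $\lambda_{-r}$ and $\lambda_r$.

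Shortest paths between the supports of these measures stay in the domain of $\psi$. The map $F_{2r}$ takes $\lambda_{-r}$ to $\lambda_r$, moves points by at most $2r$, and raises $\psi$ by exactly $2r$. So every optimal coupling $\pi$ satisfies
\[
2r=\int\big(\psi(x')-\psi(x)\big)d\pi\leq\int d_g(x,x')\,d\pi\leq W_2(\lambda_{-r},\lambda_r)\leq2r .
\]
Equality holds throughout. Thus $\psi(x')-\psi(x)=d_g(x,x')=2r$ for $\pi$-almost every $(x,x')$. Along any shortest path from $x$ to $x'$ the function $\psi$ then grows at unit rate. Such a path is a flow line of $\nabla\psi$, so its midpoint is $F_r(x)$. This proves the claim.

\smallskip\noindent
{\bf 3.} The density of $\lambda_s$ at $T(y,\sigma+s)$ is $(|U|\,J(y,\sigma+s))^{-1}$. By Step 2, inequality \eqref{CD} at time $\frac12$ for $\lambda_{-r}$ and $\lambda_r$ reads
\[
\int_UJ(y,\sigma)^{\frac1N}\geq\tau^{(1/2)}_{K,N}(2r)\int_U\Big(J(y,\sigma-r)^{\frac1N}+J(y,\sigma+r)^{\frac1N}\Big).
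\]
Divide by $|U|$ and shrink $U$ to $(p,0)$. For $j(s)=J(p,s)^{1/N}$ we obtain
\[
j(r)+j(-r)-2j(0)\leq Cr^2 .
\]
Dividing by $r$ and letting $r\to0$ gives $j'(0+)\leq j'(0-)$. By \eqref{kink} this is $\cB(e,e)\geq0$.

\subsection{The remaining boundary}
For smooth manifolds the convexity of the boundary is a result of Han \cite{Han}. We give a local argument, which applies to the glued space and allows $\Phi$ to vanish on $\partial M$.

Suppose that $\Pi_i(\xi,\xi)=-2c<0$ for a vector $\xi$ tangent to the boundary at some $p\in\partial M_i\setminus Y_i$. Take coordinates $(y,t)$, $t\geq0$, centred at $p$, in which $g=dt^2+h_t$. Then $\frac12\dot h(\xi,\xi)=2c$ at $p$. For small $r>0$ the sets
\[
E_\pm=\{(y,t):|y\mp r\xi|<r^2,\ 0<t<cr^2/2\}
\]
have positive measure. Let $\gamma=(y,t):[-r,r]\to M$ be a shortest path from $E_-$ to $E_+$, that is, a constant speed minimiser between a point of $E_-$ and a point of $E_+$. We claim that $\gamma(0)\in\partial M$.

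The path has speed $O(1)$, stays within distance $O(r)$ of $p$, and minimises energy. Variations of $y$ alone respect the constraint $t\geq0$. So the equations
\[
(h_{kl}\,y'^{\,l})'=\tfrac12\,\partial_kh_{lm}\,y'^{\,l}y'^{\,m}
\]
hold weakly on all of $[-r,r]$. Hence $y'$ is Lipschitz with constant $O(1)$. Its mean value is $\xi+O(r)$, so $y'=\xi+O(r)$ everywhere. Wherever $t>0$ the path solves the geodesic equation, and for small $r$ this gives
\[
t''=\tfrac12\dot h(y',y')\geq c .
\]
If $t(0)>0$ and $t'(0)\geq0$, it follows that $t$ increases on $[0,r]$ and that $t(r)>cr^2/2$. If $t(0)>0$ and $t'(0)\leq0$, it follows in the same way that $t(-r)>cr^2/2$. Both contradict the choice of $E_\pm$, which proves the claim.

Let $\mu_0$ and $\mu_1$ be the normalised restrictions of $\m$ to $E_-$ and $E_+$. By the claim, every $W_2$-midpoint $\mu_{1/2}$ is concentrated on the null set $\partial M$, so $S_N(\mu_{1/2})=0$. But the right hand side of \eqref{CD} is negative. This contradiction completes the proof of Theorem \ref{th:nec}.\qed

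\end{document}
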